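# Squaring Freyd's endomorphism: a short proof of the initial type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev's initial type theorem is the version of Freyd's initial object theorem for indexed type theories. Its proof adds a second layer of coherence data to Freyd's equalizer in order to obtain an idempotent that can be split. We show that this layer is unnecessary: the square of the endomorphism given by the classical argument is automatically coherent. The resulting proof needs no dependent indexed types and no uniqueness property of any limit. It therefore also proves the theorem for unary theories, as Isaev expected. We also give a short proof of the only other statement labelled a theorem in his paper, which characterizes orthogonal factorization systems.

## 1. Introduction

Our main subject is the following result. The terms are recalled in §2.

**Theorem A** (Isaev [4, §8.3]). *Suppose that a locally small indexed dependent type theory has Σ-types, extensional identity types, extensional dependent products, and split idempotents. If it has a weakly initial family of indexed types, then it has an initial type.*

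### Previous proofs

For ordinary categories the result is due to Freyd [2]. One takes a weakly initial object $W$ and equalizes all its endomorphisms. Paré and Schumacher [8] proved it for indexed categories.

Nguyen, Raptis and Schrade [6, Proposition 2.3.2] proved it for ∞-categories, using a limit over a full subcategory and Joyal's version of Quillen's Theorem A. They later extended it to weakly complete $n$-categories [7, §3.2]. Those arguments use fully coherent diagrams, which the syntax of [4] does not provide, so they do not prove Theorem A.

The difficulty in type theory is that equalizers need not be monomorphisms. Isaev therefore obtains the initial type by splitting an idempotent. The splitting hypothesis applies only to idempotents that satisfy a coherence condition. To meet it, he replaces Freyd's equalizer by

$$
Z=\sum_{x:W}\ \sum_{H:\prod_{f:E}\mathrm{Id}(x,\,f x)}\ \prod_{f:E}\ \prod_{p:\mathrm{Id}(f,\,f\circ f)}\mathrm{Id}\big(\mathrm{hap}(p,x),\ \mathrm{ap}(f,H f)\big),
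$$

where $E=\mathrm{Hom}(W,W)$. He derives the coherence from the last component, using extensionality to pass between paths in the two levels of the theory. Shulman [11] uses the same strategy for impredicative encodings: impose an extra coherence condition, then split an idempotent. I know of no simpler proof of Theorem A in the literature.

### What is new

We dispense with $Z$. Freyd's argument already gives a map $u:W\to W$ for which precomposition with $u$ is homotopic to a constant. Whiskering by $u$ therefore identifies any two parallel paths. For a suitable witness that $u^2$ is idempotent, both sides of the coherence condition are whiskered by $u$, so the condition holds automatically.

No object has to carry coherence data, and we never inspect how a path was constructed. The proof gives the following stronger statement.

**Theorem A′.** *Suppose that a locally small indexed unary type theory satisfies the following in every base context.*

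- **(Prod)** *For every family $(B_t)_{t:T}$ over a base type, there are an indexed type $P$ and maps $\pi_t:P\to B_t$ such that every family $g_t:Y\to B_t$ admits a map $g:Y\to P$ with $\pi_t g=g_t$.*
- **(Eq)** *For all $f,g:A\to X$ there is a map $e:A'\to A$ with $fe=ge$.*
- **(Split)** *Idempotents split.*

*If the theory has a weakly initial family, then it has an initial type.*

Condition (Prod) is the existence half of the universal property of a product. Condition (Eq) asks for no universal property at all. Condition (Split) is exactly Isaev's hypothesis. In particular, Theorem A′ confirms his remark that the theorem "should also be true in unary theories" [4, §8.3].

The proof is in §3. It uses no result of [4] and no theorem about idempotents. Section 4, which is independent of §3, treats factorization systems.

## 2. Setting

An indexed type theory [4] has a *base* type theory with Σ-types and intensional identity types. In each base context it has *indexed types*, which we also call objects. In a dependent theory the indexed types form a dependent type theory of their own. In a unary theory they are related only by maps.

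*Local smallness* says that the maps $A\to B$ between objects form a base type $\mathrm{Hom}(A,B)$. Composition, written by juxtaposition, is judgmentally associative and unital.

We write $a=b$ for the base identity type, $\equiv$ for judgmental equality, and $\alpha\cdot\beta$ for concatenation of paths. "There is" means that a term is given. "For all $t:T$" means in the base context extended by the variable $t$. Thus no Π-types are needed in the base.

For a path $\alpha:f=g$ between maps, its *whiskerings* are

$$
\alpha k:\equiv\mathrm{ap}(-\circ k,\alpha):fk=gk,\qquad l\alpha:\equiv\mathrm{ap}(l\circ -,\alpha):lf=lg .
$$

Path induction gives $(\alpha k)k'=\alpha(kk')$ and $l(\alpha k)=(l\alpha)k$.

The following definitions are those of [4].

- An object $0$ is *initial* if $\mathrm{Hom}(0,X)$ is contractible for every object $X$.
- A family $(W_t)_{t:T}$ is *weakly initial* if for every object $X$ there are $t:T$ and a map $W_t\to X$.
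- A map $h:W\to W$ is *idempotent* if there are paths $I:h=hh$ and $J:Ih=hI$. These are the quasi-idempotents of [10].
- An idempotent $h$ *splits* if there are an object $S$ and maps $s:S\to W$ and $r:W\to S$ with $rs=\mathrm{id}$ and $sr=h$.

## 3. The initial type theorem

**Proof of Theorem A′.** Apply (Prod) to the weakly initial family and call the result $W$. Through its projections, $W$ maps to every object. This remains true in extended contexts: if $X_t$ depends on a new variable $t$, map $W$ to the object that (Prod) gives for $(X_t)$ and compose with $\pi_t$.

Put $E:\equiv\mathrm{Hom}(W,W)$. Precomposing the map in (Eq) with a map from $W$ shows that

$$
\text{for all } f,g:W\to X \text{ there is } k:E \text{ with } fk=gk. \tag{1}
$$

*Step 1: Freyd's endomorphism.* Apply (Prod) to the constant family $(W)_{f:E}$. This gives an object $P$ and maps $a,b:W\to P$ with $\pi_f a=f$ and $\pi_f b=\mathrm{id}$ for all $f:E$. By (1) there is $u:E$ with $au=bu$. Composing with $\pi_f$ gives

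$$
c_f:fu=u\qquad\text{for all } f:E. \tag{2}
$$

Now let $f,g:W\to X$ be arbitrary and take $k$ as in (1). Using $c_k$, we get

$$
fu=fku=gku=gu. \tag{3}
$$

*Step 2: its square is idempotent.* For all $f,g:E$ and $\alpha:f=g$, path induction gives

$$
\alpha u=c_f\cdot c_g^{-1}, \tag{4}
$$

since for $\alpha\equiv\mathrm{refl}$ this reads $\mathrm{refl}=c_f\cdot c_f^{-1}$. The right side of (4) does not depend on $\alpha$.

By (2) there is a path $\beta:u=u^3$. Put $h:\equiv u^2$ and $I:\equiv\beta u:h=hh$. Both $\beta h$ and $h\beta$ are paths $u^3=u^5$, so (4) supplies the middle equality in

$$
Ih=(\beta h)u=(h\beta)u=hI .
$$

Hence $h$ is idempotent.

*Step 3: split it.* By (Split) there are an object $0$ and maps $s:0\to W$ and $r:W\to 0$ with $rs=\mathrm{id}$ and $sr=h$. Then $ruus=rsrs=\mathrm{id}$.

For any object $X$ there is a map $0\to W\to X$. For all $f,g:0\to X$, equation (3) applied to $fr$ and $gr$ gives

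$$
f=(fru)us=(gru)us=g .
$$

Here $f$ and $g$ are variables, so $\mathrm{Hom}(0,X)$ is an inhabited proposition. It is therefore contractible. ∎

**Proof of Theorem A.** The indexed types in the empty indexed context form a unary theory, and (Split) is assumed.

For (Prod), take $P:\equiv\prod_{t:T}B_t$, $\pi_t:\equiv\lambda x.\,x\,t$ and $g:\equiv\lambda y.\,\lambda t.\,g_t\,y$. The β-rule gives $\pi_tg=g_t$. If that rule holds only propositionally, apply extensionality of identity types, which turns a pointwise identification into a path between maps.

For (Eq), take $A':\equiv\sum_{x:A}\mathrm{Id}(fx,gx)$ and let $e$ be the first projection. The same extensionality turns the second projection into a path $fe=ge$.

Now apply Theorem A′. ∎

**Credit.** Step 1 is Freyd's construction, and the plan of finishing by splitting an idempotent is Isaev's. Equation (4) is the familiar fact that a weakly constant function is weakly constant on paths; see Kraus, Escardó, Coquand and Altenkirch [5, §4]. The new point is to apply that fact to $-\circ u$ and pass to $u^2$, so that it yields the coherence $J$.

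**Why square?** The obvious witness $c_u^{-1}:u=uu$ need not be coherent. In the ∞-category of spaces under $S^1$, let $W=S^1\sqcup\{*\}$ and let $u$ send $*$ to the base point of $S^1$. Evaluation at $*$ identifies $E$ with the space $W$. Then $-\circ u$ is constant at the base point, while $u\circ -$ is the identity on $S^1$. We may take every $c_f$ to be the generating loop $\ell$. In that case $c_u^{-1}u$ is trivial, but $uc_u^{-1}$ is $\ell^{-1}$. Step 2 works for every choice of the paths $c_f$.

## 4. The factorization theorem

We work in a locally small indexed unary theory and recall the definitions of [4, §10]. Classes of maps are required to be closed under composition with equivalences on either side.

A square from $i:A\to C$ to $q:D\to B$ consists of $a:A\to D$, $v:C\to B$ and $H:qa=vi$. Its *type of lifts* is

$$
\sum_{w:C\to D}\ \sum_{\gamma:a=wi}\ \sum_{\alpha:qw=v}\big(q\gamma\cdot\alpha i=H\big).
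$$

We write $i\perp q$ if this type is contractible for every such square. A pair of classes $(\mathcal L,\mathcal R)$ is an *orthogonal factorization system* if $\mathcal L\perp\mathcal R$ and every map has the form $pi$ with $i\in\mathcal L$ and $p\in\mathcal R$.

Fix a class $\mathcal F$, whose members are called *fibrations*. A factorization $f=pi$ with $p\in\mathcal F$ is *universal* if, for every factorization $f=qa$ with $q\in\mathcal F$, the resulting square from $i$ to $q$ has a contractible type of lifts. The class $\mathcal F$ is *locally reflective* if every map has a universal factorization. A map is *connected* if the fibration in its universal factorization is an equivalence.

**Theorem B** (Isaev [4, §10.2]). *If $\mathcal F$ is locally reflective and closed under composition and pullbacks, then the connected maps and $\mathcal F$ form an orthogonal factorization system. Conversely, if $(\mathcal L,\mathcal F)$ is an orthogonal factorization system, then $\mathcal F$ is locally reflective and closed under composition and pullbacks.*

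As in the original proof, the first assertion takes pullbacks of fibrations to exist. The second concerns whichever pullbacks exist.

The proof in [4] rests on nine preliminary results, several of which manipulate the coherence component of a lift explicitly. We use one lemma, consisting of the standard rules for orthogonality (compare [1, §3.1]) stated with the bottom map fixed. The key step adapts the argument for Σ-closed reflective subuniverses in [12, §7.7] and [9, §1]. For the classical theory in ordinary categories, see [3]. Only the shorter derivation in this setting is claimed as new.

Put $[v,q]:\equiv\sum_{w:C\to D}(qw=v)$ and define

$$
i^*:[v,q]\to[vi,q],\qquad (w,\alpha)\mapsto(wi,\alpha i).
$$

Write $i\perp_v q$ if this function is an equivalence. By the description of paths in a Σ-type, its fibre over $(a,H)$ is equivalent to the type of lifts above. A function is an equivalence exactly when its fibres are contractible. Hence:

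- $i\perp q$ if and only if $i\perp_v q$ for all $v$;
- a factorization $pi$ with $p\in\mathcal F$ is universal if and only if $i\perp_p q$ for every fibration $q$ with the same codomain as $p$.

**Lemma.** *Whenever the composites make sense, the following hold.*

(a) *If $q'$ is a pullback of $q$ along $v$, then $i\perp_w q'$ if and only if $i\perp_{vw}q$.*

(b) *Suppose $i\perp_v p$. Then $i\perp_v pq$ if and only if $i\perp_w q$ for all $(w,\alpha):[v,p]$. In particular, if $i\perp p$, then $i\perp pq$ if and only if $i\perp q$.*

(c) *If $i\perp q$, then $ji\perp q$ if and only if $j\perp q$.*

(d) *An equivalence $e$ satisfies $e\perp q$ for all $q$. Conversely, if $e\perp e$, then $e$ is an equivalence.*

*Proof.* (a) Let $\sigma:qt=vq'$ be the pullback square. Its universal property says that $x\mapsto(q'x,tx,\sigma x)$ is an equivalence onto $\sum_w[vw,q]$. Taking fibres over $w$ gives an equivalence

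$$
[w,q']\to[vw,q],\qquad(x,\alpha)\mapsto(tx,\ \sigma x\cdot v\alpha).
$$

These equivalences commute with $i^*$, by path induction on $\alpha$. The claim follows by two-out-of-three.

(b) The function

$$
\sum_{(w,\alpha):[v,p]}[w,q]\ \to\ [v,pq],\qquad (w,\alpha,x,\beta)\mapsto(x,\ p\beta\cdot\alpha)
$$

is an equivalence, because for fixed $x$ the pairs $(w,\beta)$ with $\beta:qx=w$ form a contractible type. By path induction on $\alpha$ and $\beta$, it identifies $i^*$ on $[v,pq]$ with a map of Σ-types. That map is $i^*:[v,p]\to[vi,p]$ on the base and $i^*:[w,q]\to[wi,q]$ on the fibres. A map of Σ-types lying over an equivalence is an equivalence exactly when all its fibre maps are [12, §4.7].

(c) The function $(ji)^*$ is homotopic to $i^*\circ j^*$. Apply two-out-of-three.

(d) Precomposition with an equivalence $e$ is an equivalence on Hom-types, and hence on their path types. So $e^*$ is an equivalence. If $e\perp e$, a lift in the square from $e$ to $e$ with identity top and bottom maps is an inverse of $e$. ∎

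**Proof of Theorem B.** Assume that $\mathcal F$ is locally reflective and closed under composition and pullbacks. Let $f=pi$ be a universal factorization.

We first show that $i\perp\mathcal F$. Given a fibration $q$ and a bottom map $v$, let $q'$ be the pullback of $q$ along $v$. Both $p$ and $pq'$ are fibrations, so $i\perp_p p$ and $i\perp_p pq'$. By (b), $i\perp_{\mathrm{id}}q'$. By (a), $i\perp_v q$.

It now follows from (c), (d) and $p\in\mathcal F$ that

$$
f\perp\mathcal F\iff p\perp\mathcal F\iff p\text{ is an equivalence}.
$$

So the connected maps are exactly the maps left orthogonal to $\mathcal F$. By (c) and (d), this class is closed under composition with equivalences. It contains $i$, so $f=pi$ is a factorization of the required kind.

Conversely, let $(\mathcal L,\mathcal F)$ be an orthogonal factorization system. Every factorization $f=pi$ with $i\in\mathcal L$ and $p\in\mathcal F$ is universal, so $\mathcal F$ is locally reflective.

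Suppose that $\mathcal L\perp f$, and factor $f=pi$ in this way. Then $i\perp p$ and $i\perp pi$, so $i\perp i$ by (b). By (d), $i$ is an equivalence, and hence $f\in\mathcal F$. Thus $\mathcal F$ is exactly the class of maps right orthogonal to $\mathcal L$. This class is closed under pullbacks by (a) and under composition by (b). ∎
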